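\documentclass[10pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\EHP}{\mathrm{EHP}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\begin{document}

\title[Higher associativity of finite $H$-spaces]{Higher Associativity of Finite $H$-spaces and the Splitting of $\EHP$ Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove that every simply connected $p$-local finite $H$-space of rank $l<p$ with torsion free homology is an $A_{p-l}$-space, and that the number $p-l$ is best possible for every $l$. In high dimensions, any further associativity is governed by one stable map into the $p\,$th extended power of the generating complex. It follows that every complex with $p-1$ odd dimensional cells has a suspension that generates a finite $H$-space, and hence splits the $\EHP$ fibration of the functor $\bar A^{\min}$.
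\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, $q=2p-2$, and spaces and spectra are localized at $p$. Stasheff~\cite{Stasheff} measures the associativity of a space by $A_n$-structures. An $A_2$-space is an $H$-space, an $A_3$-space is a homotopy associative $H$-space, and an $A_\infty$-space is a loop space. Every odd dimensional sphere is an $A_{p-1}$-space, and $S^{2j-1}$ is not an $A_p$-space unless $j$ divides $p-1$~\cite{Adams,Stasheff}. The aim of this article is to find the corresponding law in higher rank.

Call a simply connected space $H$ \textit{exterior of rank $l$} if $H^*(H;\Zp)$ is an exterior algebra on $l$ generators of odd degree. A simply connected finite $H$-space with torsion free homology is exterior. A \textit{generating complex} of $H$ is a complex $X$ with $l$ odd dimensional cells, together with a map $X\to H$ that identifies the indecomposables of $H^*(H)$ with $\bar H^*(X)$.

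Cooke, Harper and Zabrodsky~\cite{CHZ}, and later Cohen and Neisendorfer~\cite{CN}, showed that every such $X$ generates an $H$-space if $l\leq p-2$. Theriault~\cite{Theriault} showed that these $H$-spaces are homotopy associative if $l\leq p-3$. In rank $p-1$ the constructions meet an obstruction. Wu~\cite{Wu} located it by means of the minimal functorial retract $\bar A^{\min}(Y)$ of $\Omega Y$ that arises from~\cite{SW}. For a co-$H$-space $Y$ with $p-1$ even dimensional cells, whose dimensions add up to $b_Y$, he constructed an $\EHP$ fibration
\begin{equation}\label{EHP}
\bar E(Y)\longrightarrow \bar A^{\min}(Y)\longrightarrow \bar A^{\min}(\Sigma^{b_Y-p+1}Y)
\end{equation}
with $\bar E(Y)$ exterior of rank $p-1$. For stably atomic $Y$, he proved that it splits exactly when $\bar E(Y)$ is an $H$-space. At $p=3$, deciding when this happens is the old problem of which spherical fibrations over spheres are $H$-spaces.

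The results for $l=1$, $l=p-3$ and $l=p-2$ turn out to be cases of one theorem.

\begin{thm}\label{thm1}
Every simply connected finite $H$-space of rank $l\leq p-2$ with torsion free homology is an $A_{p-l}$-space.
\end{thm}

The theorem concerns the space, and the given multiplication may have to be changed. There is no condition on the degrees of the generators, and the space need not have a generating complex. The bound cannot be improved in any rank.

\begin{thm}\label{thm2}
There is a number $a_0$, depending only on $p$, with the following property. Let $2\leq l\leq p-1$ and let $a\geq a_0$ be odd with $a\not\equiv-1\pmod p$. Then no exterior space with mod $p$ cohomology
$$
\Lambda(x,\calP^1x,\ldots,\calP^{l-1}x),\qquad |x|=a,
$$
is an $A_{p-l+1}$-space.
\end{thm}

Exterior spaces with this cohomology exist for all large odd $a$. Odd spheres lose their associativity only at the $p\,$th stage, but we now see that every earlier stage occurs too.

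\begin{cor}\label{cor3}
For each $n$ with $2\leq n<p$, there is a $p$-local finite complex that is an $A_n$-space and is not an $A_{n+1}$-space.
\end{cor}

Next we describe what happens when $l+n>p$. Let $\Sigma_p$ act on the simplex with $p$ vertices, and let $\Delta_n$ be the union of the faces with at most $n-1$ vertices. For a spectrum $X$, collapsing $\Delta_n$ to a point gives a map of homotopy orbit spectra
$$
o_n(X)\colon K_n(X)=(\Delta_{n+}\wedge X^{\wedge p})_{h\Sigma_p}\longrightarrow (X^{\wedge p})_{h\Sigma_p}=D_pX.
$$
For example, $o_2$ is the product $X\wedge D_{p-1}X\to D_pX$. If $X$ has $l$ cells, all odd dimensional, then $K_n(X)$ is contractible for $l+n\leq p$.

Let $X_0$ be a finite spectrum with $l$ cells, all even dimensional, the lowest being in dimension $0$. For large $a$ we regard $\Sigma^aX_0$ as a space. A \textit{class} will mean the set of odd integers in a residue class modulo a power of $p$.

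\begin{thm}\label{thm4}
Let $l\leq p-1$ and $2\leq n\leq p-1$. The odd integers are a finite union of classes, on each of which $o_n(\Sigma^aX_0)$ is either always null or never null.
\begin{enumerate}
\item[1)] In a class of the first kind, $\Sigma^aX_0$ is a generating complex of an $A_n$-space for all large $a$.
\item[2)] Every subclass of a class of the second kind contains a class in which, for all large $a$, no $A_n$-space has $\Sigma^aX_0$ as a generating complex.
\end{enumerate}
\end{thm}

The first obstructed case is $l+n=p+1$. For spheres it is realized in only finitely many dimensions. In every higher rank it is realized infinitely often, whatever the attaching maps are.

\begin{thm}\label{thm5}
Let $2\leq l\leq p-1$. There is an integer $s$, depending on $X_0$, such that $\Sigma^aX_0$ is a generating complex of an $A_{p-l+1}$-space for all large odd $a\equiv-1\pmod{p^s}$.
\end{thm}

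For $l=p-1$ this extends the existence theorem of~\cite{CHZ,CN}, up to suspension, to the rank at which those constructions stop.

\begin{cor}\label{cor6}
\leavevmode
\begin{enumerate}
\item[1)] Let $Y$ be a complex with $p-1$ cells, all even dimensional. Then for all large $N$ in some arithmetic progression, $\bar E(\Sigma^{2N}Y)$ is an $H$-space and the fibration~\eqref{EHP} for $\Sigma^{2N}Y$ splits.
\item[2)] At $p=3$, every element of an odd stable stem is the stable characteristic class of an odd dimensional spherical fibration over a sphere whose total space is an $H$-space.
\end{enumerate}
\end{cor}

Theorem~\ref{thm4} describes periodic families in high dimensions. It does not decide sporadic cases. For instance, $Sp(2)$ at $p=3$ shows that the bound $a\geq a_0$ in Theorem~\ref{thm2} is needed.

The closest earlier work beyond rank $p-2$ concerns $n=2$. Rank two $H$-spaces at $p=3$ were studied by Zabrodsky~\cite{Zabrodsky} and Harper~\cite{Harper}, and the case $p=3$ of Theorem~\ref{thm2} goes back to them. Harper and Zabrodsky~\cite{HZ} applied $p\,$th order operations to torsion free $H$-spaces. Grbi\'c, Harper, Mimura, Theriault and Wu~\cite{GHMTW} gave an unstable criterion in rank $p-1$, with a practical test and many examples at $p=3$; individual cases of Corollary~\ref{cor6}(2) may overlap with these. Restrictions on exterior $A_n$-spaces were obtained by Hemmi~\cite{Hemmi}. Among our methods, splitting by the eigenvalues of a power map comes from~\cite{CHZ}, and the use of long gaps in cohomology is in the spirit of Kuhn~\cite{Kuhn}. James periodicity and the theorems of Kahn--Priddy and Lin--Gunawardena play the parts that they play in the $\EHP$ sequence of spheres.

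Section~\ref{sec2} constructs iterated spherical fibrations over symmetric products, and Section~\ref{sec3} uses them to prove Theorem~\ref{thm1}. In Section~\ref{sec4} we relate the map $o_n$ to $A_n$-structures and prove Theorem~\ref{thm4}. Theorems~\ref{thm2} and~\ref{thm5}, with their corollaries, are proved in Sections~\ref{sec5} and~\ref{sec6}.

\section{Spherical Fibrations over Symmetric Products}\label{sec2}

In this section and the next, homology has coefficients in $\Zp$ unless stated otherwise. Write $\SP^m(X)=X^m/\Sigma_m$. For $m<p$ the order of $\Sigma_m$ is invertible, so $H_*(\SP^m(X))$ is the module of coinvariants, or equally of invariants, of $H_*(X^m)$. If $H_*(X)$ is free, it follows that $\SP^{m-1}(X)\to\SP^m(X)$ is split injective on homology, with
\begin{equation}\label{SPquot}
H_*(\SP^m(X),\SP^{m-1}(X))\cong(\bar H_*(X)^{\otimes m})^{\Sigma_m}.
\end{equation}

\begin{lem}\label{lem21}
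Let $l\leq m<p$.
\begin{enumerate}
\item Let $U$ be a free module of rank $l$ in odd degrees, and give $\Zp\oplus U$ the product with $U^2=0$. Write $u^{(i)}$ for $u$ placed in the $i\,$th tensor factor. Then $u\mapsto\sum_iu^{(i)}$ extends to an isomorphism of algebras
$$
\Lambda(U)\longrightarrow\big((\Zp\oplus U)^{\otimes m}\big)^{\Sigma_m}.
$$
\item Let $X$ be simply connected with $l$ cells, all odd dimensional. Then $\SP^m(X)$ is exterior with generating complex $X$, and $X$ is a stable retract of it.
\end{enumerate}
\end{lem}

\begin{proof}
A product $u_1\cdots u_w$ of distinct basis elements goes to the signed orbit sum of $u_1\otimes\cdots\otimes u_w\otimes1\otimes\cdots\otimes1$. These sums form a basis of the invariants, since a tensor with a repeated odd entry has zero symmetrization. This proves (1) and computes $H^*(\SP^m(X))$. The sum of the projections is an invariant stable map $X^m\to X$, and it descends to the required retraction.
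\end{proof}

\begin{lem}\label{lem22}
Let $(M,A)$ be a pair of simply connected finite complexes with $A\simeq S^d$, $d$ odd, and let $k\leq p-2$. Let $Q\subseteq\SP^{k+1}(M)$ consist of the tuples with at least one entry in $A$. Then the projection $Q\to\SP^k(M/A)$ has homotopy fibre $S^d$.
\end{lem}

\begin{proof}
This is the argument of Dold and Thom~\cite{DT}. Put $B_i=\SP^i(M/A)$. Over $B_i- B_{i-1}$ the projection is a product with fibre $\SP^{k+1-i}(A)$. Choose a deformation of $M$ that fixes $A$ and carries a neighbourhood of $A$ into $A$. It deforms a neighbourhood of $B_{i-1}$ in $B_i$ into $B_{i-1}$, and is covered by a deformation in $Q$. The resulting maps of fibres $\SP^m(A)\to\SP^{m'}(A)$ adjoin fixed points of $A$, so they are homotopic to inclusions. As $1\leq m\leq m'<p$, they are homology equivalences by Lemma~\ref{lem21}.

By the homological form of the Dold--Thom criterion~\cite{McDuff,MS}, the fibre $\SP^{k+1}(A)\simeq S^d$ maps to the homotopy fibre by a homology equivalence. The homotopy fibre is nilpotent because $Q$ and $B_k$ are simply connected, so this map is an equivalence.
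\end{proof}

The next proposition realizes a truncated Koszul complex by a fibration.

\begin{prop}\label{prop23}
Let $Y$ be a complex with $l$ cells, all of even dimension at least $4$, and let $k+l\leq p-1$. Then there is a fibration
$$
E\longrightarrow Z\longrightarrow\SP^k(Y)
$$
such that $E$ is simply connected of finite type, $\dim H_*(E;\F)\leq2^l$, and $Z\to\SP^k(Y)$ is zero on reduced mod $p$ homology.
\end{prop}

\begin{proof}
We use induction on $l$, for all $k$ at once. The case $l=0$ is trivial. Write $Y=Y'\cup e^{d+1}$ and let $M\simeq Y'$ be the mapping cylinder of the attaching map, so that $Y=M/S^d$. By induction there is a fibration $E'\to Z'\to\SP^{k+1}(M)$ with the stated properties. Let $Z$ be its restriction to the subspace $Q$ of Lemma~\ref{lem22}, and turn the composite $Z\to Q\to\SP^k(Y)$ into a fibration. Its fibre lies in a fibre sequence $E'\to E\to S^d$, which gives the assertions about $E$.

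The composite $Z\to\SP^k(Y)\to\SP^{k+1}(Y)$ factors through $Z'\to\SP^{k+1}(M)$, so it is zero on reduced mod $p$ homology. Its second map is injective on homology because $k+1<p$. Hence its first map is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

Fix an integer $\lambda$ that is a primitive root modulo $p$. The $\lambda\,$th power map of an $H$-space multiplies indecomposable cohomology classes by $\lambda$. Thus Theorem~\ref{thm1} is contained in the following statement.

\begin{thm}\label{thm31}
Let $H$ be exterior of rank $l\leq p-2$. Suppose that a pointed map $f\colon H\to H$ induces multiplication by $\lambda$ on the indecomposables of $H^*(H)$. Then $H$ is an $A_{p-l}$-space.
\end{thm}

\subsection{The fibration}
We may assume $l\geq1$. The numbers $1,\lambda,\ldots,\lambda^l$ are distinct modulo $p$. So $H^*(H)=\Lambda(U)$, where $\Lambda^w(U)$ is the $\lambda^w$-eigenspace of $f^*$. Let $V\subseteq H_*(H)$ be the $\lambda$-eigenspace of $f_*$.

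We use the following standard fact twice. Let $S$ be a simply connected co-$H$-space of finite type, and suppose that a $\Zp$-linear combination $\epsilon$ of self maps of $S$ is idempotent on homology. Then $S$ is the wedge of the mapping telescopes of $\epsilon$ and $1-\epsilon$, and so a wedge summand of $S$ realizes the image of $\epsilon_*$.

In particular there is a retraction $r\colon\Sigma H\to Y$ that maps $\Sigma V$ isomorphically onto $\bar H_*(Y)$. Put $k=p-1-l$ and $B_j=\SP^j(Y)$. Take the fibration of Proposition~\ref{prop23} over $B_k$, and let $Z_j$ be its restriction to $B_j$. Thus
$$
E=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_k.
$$
Let $CH$ be the reduced cone. The composite $CH\to\Sigma H\to Y$ has a pointed lift to $Z_1$, unique up to fibrewise homotopy. Let $g\colon H\to E$ be its restriction.

\begin{lem}\label{lem32}
The map $g$ is a homotopy equivalence, and $E\to Z_1$ is null homotopic.
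\end{lem}

\begin{proof}
Use mod $p$ cohomology. A class $u\in\bar H^*(Y)$ extends over $B_k$ and therefore vanishes on $Z_1$. So its image in $H^*(Z_1,E)$ is $\delta x$ for some $x\in H^*(E)$. Pulling back to $(CH,H)$ gives $\delta g^*x=r^*u$. Hence the image of $g^*$ contains generators of $H^*(H)$. Since $\dim H^*(E)\leq2^l$, the map $g^*$ is an isomorphism. The second assertion holds because $H\to Z_1$ extends over $CH$.
\end{proof}

We identify $E$ with $H$ by means of $g$.

\subsection{Contracting each total space in the next}
Fix $j$ with $1\leq j<k$ and put $N=j+l$, so that $N<p$. Let $T_i\subseteq(CH)^N$ be the space of tuples with at most $i$ entries outside $H$. These are the polyhedral products considered by Porter~\cite{Porter}.

The inclusion $T_i\to T_{i+1}$ is null homotopic, since we can move the entries to the base point through $CH$ one at a time. It follows that $T_j$ is a retract of $T_j/T_{j-1}$, which is a wedge of copies of $(\Sigma H)^{\wedge j}\wedge(H^{N-j})_+$. So $T_j$ is a simply connected co-$H$-space.

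Applying $CH\to Y$ to each entry gives compatible maps $T_i\to B_i$. The composite $T_j\to B_j\to B_{j+1}$ factors through $T_{j+1}$ and is therefore null homotopic. Hence $T_j\to B_j$ has a pointed lift
$$
\phi\colon T_j\longrightarrow Z_j.
$$
It carries $T_i$ into $Z_i$. By the definition of $g$, its restriction $H^N\to H$ is homotopic to the identity on each axis.

\begin{lem}\label{lem33}
The map $\phi$ has a right homotopy inverse.
\end{lem}

\begin{proof}
For $0\leq i\leq j$, and with $T_{-1}$ empty, we have
\begin{equation}\label{Tquot}
H_*(T_i,T_{i-1})=\bigoplus_{|I|=i}\bar H_*(\Sigma H)^{\otimes I}\otimes H_*(H)^{\otimes I^c},
\end{equation}
where $I$ runs over subsets of $\{1,\ldots,N\}$. Let $f_m$ be the self map of $T_j$ that applies the cone on $f$ to the $m\,$th entry. By~\eqref{Tquot}, the operator $\prod_{w=0}^l(f_{m*}-\lambda^w)^p$ annihilates every group $H_*(T_i,T_{i'})$. Choose $\chi\in\Zp[t]$ congruent to $1$ modulo $(t-1)^p(t-\lambda)^p$ and to $0$ modulo $\prod_{w=2}^l(t-\lambda^w)^p$. Then
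$$
\epsilon=\frac1{N!}\sum_{\sigma\in\Sigma_N}\sigma\cdot\prod_{m=1}^N\chi(f_m)
$$
acts as an idempotent on all these groups, compatibly with their exact sequences. We claim that $\phi_*$ maps $\epsilon H_*(T_i,T_{i-1})$ isomorphically onto $H_*(Z_i,Z_{i-1})$.

Summing translates over the subsets $I$ identifies $\epsilon H_*(T_i,T_{i-1})$ with $J_1\otimes J_2$, where
$$
J_1=\big((\Sigma V)^{\otimes i}\big)^{\Sigma_i},\qquad J_2=\big((\Zp\oplus V)^{\otimes(N-i)}\big)^{\Sigma_{N-i}}.
$$
Our fibration is trivial when pulled back along $(CH)^i\to B_i$. A trivialization that is the identity over the base point gives a map
$$
\theta\colon\bar H_*(\Sigma H)^{\otimes i}\otimes H_*(H)\longrightarrow H_*(Z_i,Z_{i-1}).
$$
By~\eqref{SPquot} and the relative Serre spectral sequence, $\theta$ restricts to an isomorphism on $J_1\otimes H_*(H)$. Let $\phi_I$ be the restriction of $\phi$ to $H^{I^c}\subseteq T_0$. Since $(CH)^I$ is contractible, $\phi_*$ is given on the $I\,$th summand of~\eqref{Tquot} by $\theta\circ(1\otimes\phi_{I*})$. So we must show that
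\begin{equation}\label{sumphi}
\sum_{|I|=i}\phi_{I*}\colon J_2\longrightarrow H_*(H)
\end{equation}
is an isomorphism.

As $\phi_I$ is the identity on each axis, $\phi_I^*(u)$ equals $\sum_mu^{(m)}$ modulo decomposables for $u\in U$. Filter $\Lambda(U)$ and the dual of $J_2$ by the number of factors from $U$. The dual of $\phi_{I*}|_{J_2}$ preserves these filtrations, and on the associated graded modules it induces the isomorphism of Lemma~\ref{lem21}(1), whatever $I$ is. That lemma applies because $l\leq N-i<p$. The number $\binom Ni$ of subsets is prime to $p$, so~\eqref{sumphi} is an isomorphism. This proves the claim.

By the five lemma, $\phi_*$ maps $\epsilon H_*(T_j)$ isomorphically onto $H_*(Z_j)$. So $\phi$ restricts to a homotopy equivalence on the wedge summand of $T_j$ defined by $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm31}]
Let $1\leq j<k$. Since $T_j\to B_{j+1}$ is null homotopic, Lemma~\ref{lem33} shows that $Z_j\to B_{j+1}$ is null homotopic. So $Z_j\to Z_{j+1}$ factors through the fibre $E$, and it is null homotopic by Lemma~\ref{lem32}. That lemma also covers $j=0$.

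The contractions can be chosen compatibly. Indeed, given $h\colon CZ_{j-1}\to Z_j$, the map
$$
Z_j\cup CZ_{j-1}\xrightarrow{\ 1\cup h\ }Z_j\longrightarrow Z_{j+1}
$$
is null homotopic, so it extends over $CZ_j$. The fibrations $H\to Z_j\to B_j$ for $0\leq j\leq k$, with these contractions, form an $A_{k+1}$-structure on $H$ in the sense of~\cite[I, Definition 1]{Stasheff}. By~\cite[I, Theorem 5]{Stasheff}, $H$ is an $A_{k+1}$-space, and $k+1=p-l$.
\end{proof}

\section{The Stable Obstruction and the Proof of Theorem~\ref{thm4}}\label{sec4}

From now on homology has coefficients in $\F$. Let $X_0$ have $l\leq p-1$ cells, of even dimensions $0=d_1\leq\cdots\leq d_l=d$. Let $a$ be odd, and put $X=\Sigma^aX_0$ and $V=\bar H_*(X)$. Symmetric and exterior powers of $V$ are taken in the ungraded sense.

Let $\rho$ be the reduced permutation representation of $\Sigma_p$ on $\mathbb R^{p-1}$. We identify its unit sphere $S(\rho)$ with the boundary $\Delta_p$ of the simplex. For $t\geq0$ put
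$$
D_p^tX=(S^{-t\rho}\wedge X^{\wedge p})_{h\Sigma_p}=\Sigma^tD_p(\Sigma^{-t}X).
$$
These spectra form a tower over $D_p^0X=D_pX$.

\subsection{First properties of $o_n$}
Let $\Omega^k=\Sym^{p-k}V\otimes\Lambda^kV$ be the space of polynomial $k$-forms of total weight $p$, and let $\calZ^k\subseteq\Omega^k$ be the closed forms. Note that $\Omega^k=0$ for $k>l$. Put $K_1(X)=\ast$.

\begin{lem}\label{lem41}
For $1\leq m\leq p-1$, the cofibre sequence of $K_m(X)\to K_{m+1}(X)$ gives, up to suspension, the short exact sequence
$$
0\longrightarrow\calZ^{p-m}\longrightarrow\Omega^{p-m}\longrightarrow\calZ^{p-m+1}\longrightarrow0
$$
in homology. In particular $H_*(K_{m+1}(X))\cong\Sigma^{m-1}\calZ^{p-m}$.
\end{lem}

\begin{proof}
The faces with $m$ vertices form one orbit, with stabilizer $\Sigma_m\times\Sigma_{p-m}$ of order prime to $p$. The group $\Sigma_m$ acts on the orientation of the face by the sign. Since $V$ lies in odd degrees,
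$$
H_*(K_{m+1}/K_m)=\Sigma^{m-1}\,\Sym^mV\otimes\Lambda^{p-m}V.
$$
The cellular boundary moves one factor from the symmetric part to the exterior part, in all possible ways. So it is the de Rham differential, up to a unit.

Choose a basis of $V$. The de Rham complex splits according to the weight in each variable, and a summand is acyclic if one of these weights is prime to $p$. The remaining summands are spanned by $x^p$ and $x^{p-1}dx$, with $x$ a basis element. So the complex is exact at $\Omega^k$ for $k\geq2$, and the lemma follows by induction on $m$.
\end{proof}

Let $2\leq n\leq p-1$, and let $C_n\subseteq S(\rho)$ consist of the vectors with at most $n$ distinct coordinates. It is a $\Sigma_p$-complex of dimension $n-2$ that contains $\Delta_n$. Using $C_n$ in place of $\Delta_n$ gives a map $o'_n\colon K'_n(X)\to D_pX$.

\begin{lem}\label{lem42}
Each of the maps $o_n$ and $o_n'$ factors through the other.
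\end{lem}

\begin{proof}
One direction is the inclusion. For the other, $\Delta_n$ is a wedge of $(n-2)$-spheres, so the fibre of $\Sigma^\infty\Delta_{n+}\to S^0$ has no homotopy below degree $n-2$. The obstructions to a Borel equivariant lift of $\Sigma^\infty C_{n+}\to S^0$ thus lie in Borel cohomology groups of $C_n$, with $p$-local coefficients, in degrees at least $n-1$. These vanish because the isotropy groups have order prime to $p$.
\end{proof}

Let $L_k$ be the $k$-skeleton of the simplicial set $(S^1)^{\wedge p}$. It consists of the points with at most $k$ distinct coordinates. So $L_1=S^1$ and $L_n/L_1\simeq\Sigma^2C_{n+}$, and there is a cofibre sequence
\begin{equation}\label{Lcof}
\Sigma D_pX\longrightarrow(L_n\wedge X^{\wedge p})_{h\Sigma_p}\longrightarrow\Sigma^2K'_n(X)\xrightarrow{\ \Sigma^2o'_n\ }\Sigma^2D_pX.
\end{equation}

The next lemma is a form of James periodicity.

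\begin{lem}\label{lem43}
Fix $X_0$, $n$ and $t$. There is an $s$ such that each of the conditions ``$o_n(\Sigma^aX_0)$ is null'' and ``$o_n(\Sigma^aX_0)$ lifts to $D_p^t\Sigma^aX_0$'' depends only on the odd integer $a$ modulo $p^s$. Here $a$ may be negative.
\end{lem}

\begin{proof}
Equivariantly, $X^{\wedge p}=S^a\wedge S^{a\rho}\wedge X_0^{\wedge p}$. The spectra $K_n(X)$, $D_pX$ and $D_p^tX$ are homotopy colimits over $B\Sigma_p$ of spectra with no cells below dimension $pa-tp$, and $K_n(X)$ has dimension at most $pa+pd+n$. So we may test both conditions after restricting to a finite skeleton of $B\Sigma_p$ that does not depend on $a$. On that skeleton the oriented bundle $2\rho$ has some finite order $p^s$ as a $p$-local stable spherical fibration. If $a\equiv a'\pmod{2p^s}$, a trivialization of $(a-a')\rho$ identifies the diagrams for $a$ and $a'$ up to suspension.
\end{proof}

\subsection{A sufficient condition}

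\begin{prop}\label{prop44}
Let $2\leq n\leq p-1$, and let $a$ be large in terms of $p$ and $d$. If $o_n(X)$ is null, then $\SP^l(X)$ is an $A_n$-space.
\end{prop}

\begin{proof}
We may take $X$ to be a suspension. Write $Q=\Omega^\infty\Sigma^\infty$. Let $j\colon QX\to QD_pX$ be the James--Hopf map, and let $F$ be its homotopy fibre.

The bar construction on $QX$ is the simplicial space $Q(S^1_\bullet\wedge X)$, and its $n$-skeleton is the projective space $P_n(QX)$. The stable James--Hopf map $\Sigma^\infty QW\to D_pW$ is natural in $W$~\cite{CMT}. Applying it in each simplicial degree gives a map
$$
\Sigma^\infty P_n(QX)\longrightarrow(L_n\wedge X^{\wedge p})_{h\Sigma_p},
$$
which on $P_1(QX)=\Sigma QX$ is adjoint to $j$. By Lemma~\ref{lem42}, the first map in~\eqref{Lcof} has a left inverse. So the adjoint $\Sigma QX\to Q\Sigma D_pX$ of $j$ extends over $P_n(QX)$. This means that $j$ is an $A_n$-map, and hence $F$ is an $A_n$-space~\cite{Stasheff,IM}.

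Next we compute the cohomology of $F$ in a range, using~\cite{CLM}. Since $\Lambda^pV=0$, a basis of $\bar H_*(D_pX)$ is given by the Dyer--Lashof classes $\beta^\varepsilon Q^ix$, where $x$ runs over a basis of $V$ and $2i>|x|$. Below degree $p^2a$, the algebra $H_*(QD_pX)$ is free commutative on these classes, and $H_*(QX)$ is free commutative on these classes together with $V$. In the same range the generators span the primitives of $H_*(QX)$. The stable classes $V^*$ and the map $j$ give an algebra map
$$
\Lambda(V^*)\otimes H^*(QD_pX)\longrightarrow H^*(QX).
$$
The stable James--Hopf map takes $\beta^\varepsilon Q^ix$ to itself. So below degree $p^2a$ the dual coalgebra map is injective on primitives, hence injective, and hence bijective by counting dimensions.

In the Eilenberg--Moore spectral sequence for $F$, the group $\Tor_s$ with $s>0$ therefore lies in internal degrees at least $\max(p^2a,spa)$, and so in total degrees at least $p^2a-p$. Thus $H^*(F)=\Lambda(V^*)$ below degree $p^2a-p$.

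Put $E=\SP^l(X)$. Lemma~\ref{lem21} gives a map $E\to QX$ extending the inclusion of $X$. It lifts to $F$ because $\dim E<pa$, and the lift is $(p^2a-p-2)$-connected. Constructing an $A_n$-form on $E$, together with an $A_n$-form on $E\to F$, is a sequence of compression problems for complexes of dimension at most
$$
n\dim E+n\leq(p-1)^2(a+d)+p.
$$
For large $a$ this is less than $p^2a-p-2$, so all these problems can be solved.
\end{proof}

\subsection{A necessary condition}

\begin{prop}\label{prop45}
Let $2\leq n\leq p-1$ and $t\geq1$, and let $a$ be large in terms of $p$, $d$ and $t$. If $X$ is a generating complex of an $A_n$-space $E$, then $o_n(X)$ lifts to $D_p^tX$.
\end{prop}

\begin{proof}
For a spectrum $M$ with an action of $\Sigma_p$, put $\Gamma(M)=\mathrm{Map}(S(t\rho)_+,M)_{h\Sigma_p}$. There is a cofibre sequence
$$
(S^{-t\rho}\wedge M)_{h\Sigma_p}\longrightarrow M_{h\Sigma_p}\xrightarrow{\ \nu\ }\Gamma(M).
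$$
The isotropy groups of $S(t\rho)$ have order prime to $p$, so the norm identifies $\Gamma(M)$ with $\mathrm{Map}(S(t\rho)_+,M)^{h\Sigma_p}$. Hence $\nu$ factors through the norm $M_{h\Sigma_p}\to M^{h\Sigma_p}$. For the same reason $K'_n$ may be formed with homotopy fixed points. It suffices to prove that $\nu\circ o'_n(X)$ is null.

Put $c=p(d+t+2)$, and let $R$ be the Postnikov section of the spectrum $X$ through degree $a+c$. Put $G=\Omega^\infty R$, and take $a$ much larger than $c$. The map $X\to G$ extends to $e\colon E\to G$, since the other cells of $E$ have dimension at least $2a$. The obstructions to $e$ being an $A_n$-map lie in the groups $[\Sigma^{k-2}E^{\wedge k},G]$ with $k\geq2$, which vanish. So $e$ induces compatible maps of projective spaces $P_k=P_k(E)\to P_k(G)$ for $k\leq n$, given on successive quotients by $\Sigma^ke^{\wedge k}$~\cite{Stasheff,IM}.

For any spectrum $M$, the diagonal of $\Omega^\infty M$ gives a natural map
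$$
\Sigma^\infty\Omega^\infty M\longrightarrow(M^{\wedge p})^{h\Sigma_p}.
$$
Apply it in each degree of the bar construction $\Omega^\infty(S^1_\bullet\wedge R)$ on $G$. We obtain compatible maps $\Sigma^\infty P_k\to(L_k\wedge R^{\wedge p})^{h\Sigma_p}$. Put $W=\Sigma^\infty P_n/P_1$. The connecting maps give a commutative square
$$
\begin{CD}
W@>>>\Sigma^\infty\Sigma^2E\\
@V{\Theta}VV @VVV\\
\Sigma^2K'_n(R)@>{\Sigma^2(\nu\circ o'_n)}>>\Sigma^2\Gamma(R^{\wedge p}).
\end{CD}
$$
Now $\dim E\leq(p-1)(a+d)$, whereas $\Gamma(R^{\wedge p})$ has no homotopy below degree $pa-tp$. So the right vertical map is null, and $\Sigma^2(\nu\circ o'_n)\circ\Theta$ is null.

We examine $\Theta$ on homology in the degrees from $pa-c$ to $pa+c$. The quotient $L_k/L_{k-1}$ is a wedge of $k$-spheres indexed by the surjections $\{1,\ldots,p\}\to\{1,\ldots,k\}$. So for $2\leq k\leq n$ the map induced by $\Theta$ on the $k\,$th quotient has the form
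$$
\Sigma^kE^{\wedge k}\longrightarrow\Sigma^k\bigvee_{j_1+\cdots+j_k=p}D_{j_1}R\wedge\cdots\wedge D_{j_k}R,\qquad 1\leq j_i<p.
$$
Its components are smash products of the maps $\Sigma^\infty E\to(R^{\wedge j})^{h\Sigma_j}\simeq D_jR$ defined by $e$ and the diagonal. Through degree $ja+c$, such a map induces the cup product $\Lambda^j(V^*)\to H^*(E)$, which is an isomorphism onto the products of length $j$. Since $a$ is large, the classes of $E^{\wedge k}$ in our range are exactly those of total length $p$. Thus the displayed map is a homology isomorphism in our range, and there both sides are concentrated between degrees $pa$ and $pa+pd+n$. The same follows for $\Theta$.

Give $W$ a minimal cell structure, and let $W'$ be the subquotient formed by the cells in our range. The cells below these have dimension at most $(p-1)(a+d)+n$, so they have no effect on maps into the two lower corners of the square. Hence $\Theta$ induces $\Theta'\colon W'\to\Sigma^2K'_n(R)$, and its composite with $\Sigma^2(\nu\circ o'_n)$ is null.

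By the choice of $c$, the maps $K'_n(X)\to K'_n(R)$ and $\Gamma(X^{\wedge p})\to\Gamma(R^{\wedge p})$ are more than $(\dim W'+1)$-connected. So $\Theta'$ lifts to a homology isomorphism $W'\to\Sigma^2K'_n(X)$ whose composite with $\Sigma^2(\nu\circ o'_n(X))$ is null. Therefore $\nu\circ o'_n(X)$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
The division into classes is Lemma~\ref{lem43}, and (1) is Proposition~\ref{prop44}.

For (2), choose a negative $a$ in the given subclass with $pa+pd+n<a-1$. We use the theorem of Lin and Gunawardena in the following form~\cite{AGM,JW}: for a finite spectrum $X$, the homotopy limit of the tower $D_p^tX$ is the $p$-completion of $\Sigma^{-1}X$. Since $\dim K_n(X)<a-1$, we get
$$
\lim_t\,[K_n(X),D_p^tX]=0.
$$
For even $t$ these groups are finite, because $\Lambda^pV=0$ makes $D_p^tX$ rationally trivial. So for some $t$ the image of $[K_n(X),D^t_pX]$ in $[K_n(X),D_pX]$ is zero. The essential map $o_n(X)$ does not lift to this stage. By Lemma~\ref{lem43} the same is true throughout a smaller class containing $a$. Now apply Proposition~\ref{prop45} to the large members of that class.
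\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

Let $2\leq l\leq p-1$ and $n=p-l+1$. Suppose that $\bar H^*(X)$ has a basis $x,\calP^1x,\ldots,\calP^{l-1}x$ with $|x|=a=2j-1$. Let $\calA$ be the Steenrod algebra, and let $\calB=\F[P]/(P^p)$ be the sub Hopf algebra generated by $\calP^1$, where $P$ denotes its action on homology. Then $V$ is a cyclic $\calB$-module of dimension $l$.

\begin{lem}\label{lem51}
The $\calB$-module $\Omega^k$ is free for $1\leq k\leq l-1$.
\end{lem}

\begin{proof}
Take an exact sequence $0\to V'\to\calB\to V\to0$, so that $\dim V'=p-l$. Let $p-l<i<p$. The Koszul complex resolves $\Sym^iV$ by the modules $\Lambda^{i-m}V'\otimes\Sym^m\calB$ with $0\leq m\leq i$. The term with $m=0$ vanishes. The others are free, because $\Sym^m\calB$ is a summand of $\calB^{\otimes m}$. A $\calB$-module with a finite free resolution is free. So $\Sym^iV$ is free, and we take $i=p-k$.
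\end{proof}

Put $M=H_*(D_pX)$ and $\tilde M=H_*(D_p^2X)$, and let $\pi\colon\tilde M\to M$ be the natural map. Let $b=pa+p-2$, which is the lowest degree of $M$.

\begin{lem}\label{lem52}
Suppose that $p$ does not divide $j$. Then $P^{p-1}M$ is zero in degree $b$, and $P$ is injective on $\tilde M$ in degree $b$.
\end{lem}

\begin{proof}
Let $v\in V$ be the bottom class. The Dyer--Lashof classes on the other basis elements lie in degrees at least $b+pq$ in $M$, and at least $b+(p-1)q$ in $\tilde M$. So we need only the classes on $v$, and may replace $X$ by $S^a$.

The spectra $D_pS^a$ and $D_p^2S^a$ are $a$-fold suspensions of stunted copies of $B\Sigma_p$. Their cohomology has classes $u_i$ and $\beta u_i$ with $|u_i|=a+qi-1$, for $i\geq j$ and $i\geq j-1$ respectively. Here $|u_j|=b$ and
$$
\calP^1u_i=-(i+1)u_{i+1}.
$$
Thus $(\calP^1)^{p-1}u_j$ is a multiple of $(j+1)\cdots(j+p-1)$, which is zero, and $\calP^1u_{j-1}=-ju_j$ is nonzero.
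\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
For large $a$, the $(a+(l-1)q)$-skeleton of a space as in the theorem is a generating complex $X$ of the above form, and $p$ does not divide $j$. By Proposition~\ref{prop45} it suffices to show that $o_n(X)$ does not lift to $D^2_pX$.

The map $o_n$ is the composite
$$
K_n\longrightarrow K_{n+1}\longrightarrow\cdots\longrightarrow K_p\longrightarrow D_pX.
$$
By Lemma~\ref{lem41} the first $l-1$ maps are zero in homology. Let $\gamma\colon\calZ^1\to M$ be induced by the last one. We suppress suspensions from the notation. In the Adams spectral sequence, $o_n$ is represented by the class $\xi\in\Ext_{\calA}^{l-1}(\calZ^l,M)$ obtained by pushing out the extension
\begin{equation}\label{yoneda}
0\longrightarrow\calZ^1\longrightarrow\Omega^1\longrightarrow\cdots\longrightarrow\Omega^{l-1}\longrightarrow\calZ^l\longrightarrow0
\end{equation}
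along $\gamma$.

We first use sparseness to reduce to algebra. Modulo $q$, the homology of $K_n$ lies in degree $b-l+1$, while $M$ and $\tilde M$ lie in degrees $b$ and $b+1$. The cobar complex shows that $\Ext_{\calA}^{s,t}(\F,\F)=0$ unless $t\equiv i\pmod q$ for some $0\leq i\leq s$. So a nonzero class of filtration $s$ that represents a map from $\Sigma^mK_n$ to $D_pX$ or to $D_p^2X$ requires
$$
s-i\equiv l-1-m\quad\text{or}\quad s-i\equiv l-m\pmod q.
$$
For $m=0$ this forces $s\geq l-1$. For $m=1$ it forces $s\geq l-2$, so no differential enters the group containing $\xi$. Consequently, if $o_n$ lifts, then $\xi=\pi_*\tilde\xi$ for some $\tilde\xi\in\Ext_{\calA}^{l-1}(\calZ^l,\tilde M)$.

Now restrict to $\calB$. By Lemma~\ref{lem51}, the sequence~\eqref{yoneda} is the beginning of a free resolution of $\calZ^l$. So $\tilde\xi$ is represented by a $\calB$-map $\tilde\gamma\colon\calZ^1\to\tilde M$, and $\gamma-\pi\tilde\gamma$ extends over $\Omega^1$. Consider the closed form
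$$
z=v^{p-1}dv\in\calZ^1,
$$
which has degree $b$ in $H_*(K_p)$. We have $Pz=0$, so $\tilde\gamma(z)=0$ by Lemma~\ref{lem52}. As $\Omega^1$ is free, $z$ lies in $P^{p-1}\Omega^1$. Hence $\gamma(z)=(\gamma-\pi\tilde\gamma)(z)$ lies in $P^{p-1}M$, and so $\gamma(z)=0$ by Lemma~\ref{lem52} again.

On the other hand, $z$ generates the homology of $K_p(S^a)$. The map $K_p(S^a)\to D_pS^a$ is $b$-connected, because $S(\rho)$ is $(p-3)$-connected. So $\gamma(z)$ generates $M_b=\F$. This contradiction shows that $o_n$ does not lift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor3}]
Put $l=p-n$. If $l=1$, take an odd sphere of large dimension. Otherwise let $X_0$ be the $(l-1)q$-skeleton of the Brown--Peterson spectrum, and take $X=\Sigma^aX_0$ with $a$ large and odd and $a\not\equiv-1\pmod p$. The exterior space $\SP^l(X)$ has the cohomology in Theorem~\ref{thm2}, so it is not an $A_{n+1}$-space. The map of degree $\lambda$ on the suspension $X$ induces a self map as in Theorem~\ref{thm31}, so it is an $A_n$-space.
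\end{proof}

\section{Proof of Theorem~\ref{thm5}}\label{sec6}

Again let $2\leq l\leq p-1$, $n=p-l+1$ and $b=pa+p-2$, but let $X_0$ be arbitrary. By Lemma~\ref{lem41}, $K_p(S^a)\simeq S^b$.

\begin{lem}\label{lem61}
For large $a$, the map $o_n(X)$ factors as
$$
K_n(X)\xrightarrow{\ \delta\ }S^b\longrightarrow D_pS^a\longrightarrow D_pX,
$$
where the middle map is the inclusion of the bottom cell.
\end{lem}

\begin{proof}
Regard $X$ as a complex with a bottom cell $S^a$, whose homology class is $v$. In $\Delta_{p+}\wedge X^{\wedge p}$, consider the points $(s;x_1,\ldots,x_p)$ such that $x_i\in S^a$ for at least one index $i$ whose barycentric coordinate $s_i$ is zero. They form an invariant subcomplex. Let $K''$ be its homotopy orbit spectrum, and let $K''_m$ be the part over $\Delta_m$. Then $K_p(S^a)\to K_p(X)$ factors through $K''$.

As in Lemma~\ref{lem41}, $H_*(K''_{m+1}/K''_m)$ is the subspace of $\Omega^{p-m}$ consisting of the forms divisible by $dv$. Every form of degree at least $l$ is divisible by $dv$. So $K''_n\to K_n(X)$ is an equivalence.

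Since $\Omega^p=0$, the homology of $K''$ is computed from the complex of all forms of weight $p$ divisible by $dv$. This is the sum, over $0\leq w\leq p-1$, of $v^{p-1-w}dv$ times the de Rham complex of weight $w$ in the other variables. The summands with $w>0$ are acyclic. Only $v^{p-1}dv$ remains, so $K_p(S^a)\to K''$ is an equivalence. Take $\delta$ to be the composite $K_n(X)\simeq K''_n\to K''\simeq K_p(S^a)$.
\end{proof}

\begin{lem}\label{lem62}
Let $K$ be a finite spectrum with cells in dimensions from $m$ to $pm$, where $m\geq1$. Then every map $K\to S^0$ lifts through the transfer $\Sigma^\infty B\Sigma_{p+}\to S^0$.
\end{lem}

\begin{proof}
By the Kahn--Priddy theorem~\cite{KP}, the assertion holds for the suspension spectrum of any connected space. So it is enough to show that $\Sigma^\infty\Omega^\infty K\to K$ has a section.

The Goodwillie tower of $\Sigma^\infty\Omega^\infty K$ converges and has layers $D_iK$~\cite{AK}. The layers with $i\geq p$ have no cells below dimension $pm$, so they give no obstruction. What remains is a natural obstruction $\kappa\colon K\to\Sigma\Phi$, where $\Phi$ is built from $D_2K,\ldots,D_{p-1}K$. Multiplication by $\lambda$ on $K$ induces a self map $\psi$ of $\Sigma\Phi$ with $\psi\kappa=\lambda\kappa$. The eigenvalues of $\psi$ on homology are among $\lambda^2,\ldots,\lambda^{p-1}$. So $\psi-\lambda$ is an equivalence, and $\kappa=0$.
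\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
By Proposition~\ref{prop44}, it suffices to show that $o_n(X)$ is null for the stated values of $a$.

Suppose first that $d<p-1$. Then $X$ is a wedge of odd spheres, and $o_n$ respects the decomposition of $X^{\wedge p}$ by the number of factors from each sphere. Every nontrivial summand of $K_n(X)$ involves all $l\geq2$ spheres, while every nontrivial summand of $D_pX$ involves only one. So $o_n$ is null.

Now let $d\geq p-1$. By Lemma~\ref{lem41},
$$
H_*(K_n(X))=\Sigma^{n-2}\,\Sym^{p-l}V\otimes\Lambda^lV.
$$
So $K=\Sigma^{-b}K_n(X)$ has cells in dimensions from $m$ to $m+(p-l)d$, where
$$
m=d_1+\cdots+d_l-(l-1)\geq d-l+1\geq1.
$$
Moreover
$$
(p-1)m-(p-l)d\geq(l-1)(d-p+1)\geq0.
$$
Hence Lemma~\ref{lem62} applies to $\Sigma^{-b}\delta\colon K\to S^0$.

Take $t=1$ and $M=S^0$ in the cofibre sequence at the start of the proof of Proposition~\ref{prop45}. The orbit space $S(\rho)/\Sigma_p$ is a simplex, so $\Gamma(S^0)\simeq S^0$ and $\nu$ is the transfer. We get a cofibre sequence
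$$
\Sigma^\infty B\Sigma_{p+}\longrightarrow S^0\longrightarrow\Sigma^2D_pS^{-1},
$$
whose second map is the inclusion of the bottom cell. It follows that $K\to S^0\to\Sigma^2D_pS^{-1}$ is null.

The dimension of $K$ does not depend on $a$. As in Lemma~\ref{lem43}, there is an $s$ such that $\Sigma^{-b}D_pS^a$ and $\Sigma^2D_pS^{-1}$ have equivalent $(\dim K+1)$-skeleta whenever $a\equiv-1\pmod{2p^s}$. For large such $a$, the composite $K_n(X)\to S^b\to D_pS^a$ is null. By Lemma~\ref{lem61}, so is $o_n(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor6}]
(1). For large $N$ write $\Sigma^{2N}Y=\Sigma X$. By Theorem~\ref{thm5} with $l=p-1$, the complex $X$ generates an $H$-space $H$ for all large $N$ in a suitable progression. The map $X\to H$ extends over $\Omega\Sigma X$. By~\cite[Theorem 1.5]{Wu}, the composite
$$
\bar E(\Sigma X)\longrightarrow\bar A^{\min}(\Sigma X)\longrightarrow\Omega\Sigma X\longrightarrow H
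$$
is a map of exterior spaces that induces an isomorphism on primitive homology classes. So it is an equivalence. Thus $\bar E(\Sigma X)$ is an $H$-space and a retract of $\bar A^{\min}(\Sigma X)$, and the fibration splits.

(2). Given $\alpha$ in the stable stem $2m-1$, take $X_0=S^0\cup_\alpha e^{2m}$. The proof of Theorem~\ref{thm5} shows that $\SP^2(X)$ is an $H$-space for suitable $a$. Apply Lemma~\ref{lem22} to $(X,S^a)$ with $k=1$. It gives a fibre sequence $S^a\to Q\to S^{a+2m}$, whose characteristic class is $\alpha$ because $X\subseteq Q$. The quotient $\SP^2(X)/Q$ is $\SP^2(S^{a+2m})/S^{a+2m}$, which is contractible by Lemma~\ref{lem21}. So $Q\simeq\SP^2(X)$ is an $H$-space.
\end{proof}

\end{document}
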